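\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{N}}
\newcommand{\sd}{{\Sigma\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\supp}{supp}

\title{Block Averages and an Elementary Proof of the\\
Sobolev Dual Error Bounds for $\sd$ Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"unt\"urk, Powell, Saab and Y{\i}lmaz proved that a $k$-sparse vector in
$\R^N$ whose nonzero entries are not too small can be recovered from $m$
Gaussian measurements, quantized by an $r$th order $\sd$ scheme of step size
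$\delta$, with error $\lesssim_r (k/m)^{\alpha(r-1/2)}\delta$, provided
$m\gtrsim k(\log N)^{1/(1-\alpha)}$. Their proof and its later simplifications
depend on a spectral analysis of the $r$th power of the difference matrix. We
replace that analysis by one polynomial identity and the Cauchy--Schwarz
inequality. Suitable averages over disjoint blocks of measurements nearly cancel
the quantization error, and they turn a Gaussian matrix into a smaller Gaussian
matrix. The theorem and the underlying singular value bound for random frames
follow at full strength. Since the blocks are disjoint, the same proof covers
sub-Gaussian measurements.
\end{abstract}

\section{Introduction}

In compressed sensing, a vector $x$ from the set $\Sigma_k^N$ of $k$-sparse
vectors in $\R^N$ is to be recovered from $y=\Phi x$, where $\Phi$ is an
$m\times N$ matrix and $k<m<N$. Suppose that $\Phi$ is \emph{standard Gaussian},
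meaning that its entries are i.i.d.\ $\G(0,1)$, and that
$m\gtrsim k\log(eN/k)$. Then $\Phi/\sqrt m$ is very likely to have the restricted
isometry property (RIP). In that case a perturbation of $y$ of Euclidean size
$\epsilon$ causes an error of only $O(\epsilon/\sqrt m)$ in recovery by
$\ell_1$-minimization \cite{CRT,Candes}.

\subsection*{Quantized measurements and Sobolev duals}

A digital system stores a vector $q\in(\delta\Z)^m$ in place of $y$. For
entrywise rounding, the guarantee above is $O(\delta)$, however large $m$ is. An
$r$th order $\sd$ quantizer (see, e.g., \cite{DD}) instead arranges that
$y-q=D^ru$ with $u$ bounded, where $D$ is the $m\times m$ difference matrix,
\[
(Du)_j=u_j-u_{j-1},\qquad u_0:=0.
\]
If $y=Ex$ for an $m\times k$ matrix $E$ of rank $k$ (a frame), the left inverse of
$E$ adapted to this error is the Sobolev dual of \cite{BLPY}. Its accuracy is
governed by the smallest singular value $\smin(D^{-r}E)$.

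G\"unt\"urk, Powell, Saab and Y{\i}lmaz \cite{GPSY} estimated this quantity for
Gaussian frames. They applied the estimate to a two-stage decoder for sparse
vectors, which locates the support by $\ell_1$-minimization and then uses the
Sobolev dual of the corresponding columns of $\Phi$. Their two main theorems
follow. In both, $\lambda:=m/k$ and $\hat x_\sd$ denotes the reconstruction.

\begin{bigthm}\label{thmA}
Let $E$ be an $m\times k$ standard Gaussian matrix, $m\ge k$, and let
$0<\alpha<1$. If $\lambda\ge c(\log m)^{1/(1-\alpha)}$, then with probability at
least $1-\exp(-c'm\lambda^{-\alpha})$,
\[
\smin(D^{-r}E)\gtrsim_r\lambda^{\alpha(r-1/2)}\sqrt m,
\]
and consequently $\|x-\hat x_\sd\|_2\lesssim_r\lambda^{-\alpha(r-1/2)}\delta$ for
all $x\in\R^k$.
\end{bigthm}

\begin{bigthm}\label{thmB}
Let $\Phi$ be an $m\times N$ standard Gaussian matrix and let $0<\alpha<1$. If
$\lambda\ge c(\log N)^{1/(1-\alpha)}$, then with probability at least
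$1-\exp(-c'm\lambda^{-\alpha})$, the two-stage decoder achieves
\[
\|x-\hat x_\sd\|_2\lesssim_r\lambda^{-\alpha(r-1/2)}\delta
\]
simultaneously for all $x\in\Sigma_k^N$ with
$\min_{j\in\supp x}|x_j|\ge C\delta$. Here $C$ depends only on $r$.
\end{bigthm}

In \cite{GPSY}, $c$ may depend on $r$ and $\alpha$, and $c'$ on $r$. Below, both
will be absolute constants.

\subsection*{Earlier proofs}

The argument in \cite{GPSY} has a deterministic half and a probabilistic half.
The first is the estimate
\begin{equation}\label{spectrum}
\sigma_j(D^{-r})\asymp_r(m/j)^r,\qquad j=1,\dots,m.
\end{equation}
This takes work because $D$ is not normal. One starts from the explicit singular
values of $D$, shows by induction, using products of banded and corner-supported
matrices, that $(D^*)^rD^r-(D^*D)^r$ has rank at most $2r$, and applies Weyl's
inequalities. The second half combines rotation invariance, a small ball estimate
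for weighted sums of squared Gaussians, and nets at two scales.

Krahmer, Saab and Y{\i}lmaz \cite{KSY} observed that it suffices to project onto
the leading $\ell$ singular vectors of $D^{-r}$, for a suitable $\ell$. They then
treated sub-Gaussian matrices by bounds for suprema of chaos processes. Feng and
Krahmer \cite{FK} reduced the probabilistic half to two applications of the RIP,
one to $\Phi$ and one to its projection. Theirs is the simplest proof we know of.
Both papers import the spectral analysis behind \eqref{spectrum} from \cite{GPSY}.

\subsection*{Contributions}

We keep the reduction to $\ell$ rows from \cite{KSY,FK} and dispense with the
spectral analysis. The observation is that singular vectors are not needed. Any
$\ell$ orthonormal vectors spanning a space on which $r$th differences are small
will serve, and disjoint translates of one bump are such vectors. The bump is the
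coefficient sequence of $b^{r+1}$, where $b(t)=1+t+\dots+t^{L-1}$, and its $r$th
difference is read off from
\begin{equation}\label{identity}
(1-t)^r\,b(t)^{r+1}=(1-t^L)^r\,b(t).
\end{equation}
Compared with the earlier proofs, this has three advantages.
\begin{itemize}
\item There is {\bf no spectral analysis of $D$}. The explicit spectrum, the low
rank perturbation lemma, Weyl's inequalities and the singular value decomposition
of $D^{-r}$ all drop out.
\item {\bf Independence is preserved}. Averages over disjoint blocks have
independent entries. Thus the sub-Gaussian case needs neither the chaos bounds of
\cite{KSY} nor the Hanson--Wright argument of \cite{FK}, and for frames a fourth
moment is enough.
\item The proof is {\bf self-contained}. The only result quoted in proving
Theorems \ref{thmA} and \ref{thmB} is the robustness of $\ell_1$-minimization,
which all earlier proofs also quote. It is used only to locate the support.
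\end{itemize}

The bump itself is classical. Powers of $b$ are the standard decimation filters of
$\sd$ conversion \cite{Hogenauer}, and the use of the power $r+1$ with a modulator
of order $r$ goes back to Candy \cite{Candy}; see \cite{Lin} for decimation of
structured finite frames. Block diagonal ``condensation'' of a frame is due to
Chou and G\"unt\"urk \cite{CG}. The closest construction to ours is that of Huynh
and Saab \cite{HS} (see also \cite{ZS}), who build a different decoder from
disjoint translates of $b^r$. What we add is that one more factor of $b$ gives the
right bound in the Euclidean operator norm. The block matrix then controls
$\smin(D^{-r}E)$, and hence the original decoder.

Section \ref{background} fixes notation and states two standard facts.
Section \ref{frames} constructs the block averages and proves Theorem \ref{thmA},
and Section \ref{cs} proves Theorem \ref{thmB}. Section \ref{extensions}, which is
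not needed for either theorem, discusses other distributions.

\section{Background on $\sd$ quantization and sparse recovery}\label{background}

\subsection*{The quantizer and the Sobolev dual}

Fix an integer $r\ge1$ and $\delta>0$. As in \cite{GPSY}, we use the greedy
quantizer. Starting from $u_j=0$ for $j\le0$, it sets
\[
u_j=\sum_{i=1}^r(-1)^{i-1}\binom ri u_{j-i}+y_j-q_j,\qquad j=1,\dots,m,
\]
with $q_j\in\delta\Z$ chosen to minimize $|u_j|$. Since $|u_j|\le\delta/2$ and
$\|D\|_\op\le2$, we have
\begin{equation}\label{state}
y-q=D^ru,\qquad \|u\|_2\le\tfrac12\delta\sqrt m,\qquad
\|y-q\|_2\le2^{r-1}\delta\sqrt m.
\end{equation}
The $r$th order Sobolev dual of a frame $E$ is the left inverse
$F=(D^{-r}E)^\dagger D^{-r}$, where $A^\dagger=(A^*A)^{-1}A^*$. If $y=Ex$ and
$\hat x_\sd=Fq$, then $x-\hat x_\sd=F(y-q)=(D^{-r}E)^\dagger u$. Therefore
\begin{equation}\label{sobolev}
\|x-\hat x_\sd\|_2\le\frac{\delta\sqrt m}{2\,\smin(D^{-r}E)}.
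\end{equation}

\subsection*{Restricted isometries}

Let $1\le k\le N$. We say that an $\ell\times N$ matrix $G$ \emph{has the RIP} if
\[
\tfrac23\,\ell\,\|z\|_2^2\le\|Gz\|_2^2\le\tfrac43\,\ell\,\|z\|_2^2
\]
for every $z\in\R^N$ with at most $2k$ nonzero entries. The next two facts are
standard, and neither involves $D$. For completeness, the usual proof of the first
is given in Appendix \ref{appendix}.

\begin{prop}[see, e.g., \cite{BDDW}]\label{rip}
There is an absolute constant $K\ge1$ such that, if $\ell\ge Kk\log(eN/k)$, an
$\ell\times N$ standard Gaussian matrix has the RIP with probability at least
$1-\frac12e^{-\ell/K}$.
\end{prop}

\begin{prop}[\cite{Candes}]\label{robust}
Suppose that the $m\times N$ matrix $\Phi$ has the RIP, that $x\in\Sigma_k^N$, and
that $\|\Phi x-q\|_2\le\epsilon$. Then every minimizer $x'$ of $\|z\|_1$ subject to
$\|\Phi z-q\|_2\le\epsilon$ satisfies $\|x-x'\|_2\le C_1\epsilon/\sqrt m$, where
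$C_1$ is an absolute constant.
\end{prop}

Proposition \ref{robust} is the noisy recovery theorem of \cite{Candes} for the
matrix $\Phi/\sqrt m$, whose restricted isometry constant of order $2k$ is at most
$1/3<\sqrt2-1$.

\section{The singular value bound for random frames}\label{frames}

\subsection{Block averages}

\begin{lemma}\label{blocks}
For all integers $1\le\ell\le m$ there is an $\ell\times m$ matrix $V$ whose rows
are unit vectors with disjoint supports and which satisfies
\[
\|VD^r\|_\op\le(12r\ell/m)^r.
\]
\end{lemma}

\begin{proof}
If $m<(r+1)\ell$, any $\ell$ rows of the identity will do, because
$\|D^r\|_\op\le2^r$. Otherwise put
\[
L=\Big\lfloor\frac{m}{(r+1)\ell}\Big\rfloor\ge\frac{m}{4r\ell},
\qquad n=(r+1)L\le\frac m\ell.
\]
Identify a row vector $a\in\R^m$ with the polynomial $\sum_ja_jt^{m-j}$. Right
multiplication by $D$ then becomes multiplication by $1-t$ modulo $t^m$. Let
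$b=1+t+\dots+t^{L-1}$ and $w=b^{r+1}$. Both $w$ and $(1-t)^rw=(1-t^L)^rb$ have
degree less than $n$. Their coefficient vectors satisfy
\[
\|w\|_2\ge\frac{w(1)}{\sqrt n}=\frac{L^{r+1}}{\sqrt{(r+1)L}},
\qquad
\|(1-t)^rw\|_2\le2^r\|b\|_2=2^r\sqrt L,
\]
by the Cauchy--Schwarz and triangle inequalities, respectively.

Let $V$ have the rows $t^{in}w/\|w\|_2$ for $0\le i<\ell$. Then $VD^r$ has the rows
$t^{in}(1-t)^rw/\|w\|_2$. In each of these matrices the rows occupy disjoint blocks
of length $n$. Hence
\[
\|VD^r\|_\op=\frac{\|(1-t)^rw\|_2}{\|w\|_2}
\le\frac{2^r\sqrt{r+1}}{L^r}\le\Big(\frac3L\Big)^r
\le\Big(\frac{12r\ell}{m}\Big)^r.\qedhere
\]
\end{proof}

\begin{rem}
For $r=1$ and $L=3$, the bump is $(1,2,3,2,1,0)$ and its difference is
$(1,1,1,-1,-1,-1)$. The last factor of $b$ spreads the $r$th difference over the
whole block. For $w=b^r$, that difference would consist of $r+1$ spikes, and the
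ratio of norms would be of order $L^{1/2-r}$ instead of $L^{-r}$.
\end{rem}

\subsection{Bounding $\smin(D^{-r}E)$ from below}

We treat frames and compressed sensing matrices together; a single frame is the
case $N=k$.

\begin{thm}\label{singular}
Let $\Phi$ be an $m\times N$ standard Gaussian matrix, let $1\le k\le N$, and let
$\ell$ be an integer with
\begin{equation}\label{range}
Kk\log(eN/k)\le\ell\le m.
\end{equation}
With probability at least $1-\frac12e^{-\ell/K}$, all $m\times k$ submatrices $E$
of $\Phi$ obey
\begin{equation}\label{main}
\smin(D^{-r}E)\ge\frac{1}{2(12r)^r}\Big(\frac m\ell\Big)^{r-1/2}\sqrt m.
\end{equation}
\end{thm}

\begin{proof}
Take $V$ from Lemma \ref{blocks}. Each entry of $V\Phi$ is a linear combination of
entries of $\Phi$ with a unit coefficient vector, and no entry of $\Phi$ is used
twice. So $V\Phi$ is an $\ell\times N$ standard Gaussian matrix. By
Proposition \ref{rip}, it has the RIP with the stated probability. In that event,
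for every $E$ and every unit vector $z\in\R^k$,
\[
\tfrac12\sqrt\ell\le\|VEz\|_2=\|(VD^r)(D^{-r}Ez)\|_2
\le(12r\ell/m)^r\,\|D^{-r}Ez\|_2.\qedhere
\]
\end{proof}

\subsection{Choice of the number of blocks}\label{choice}

It remains to express $\ell$ in terms of $\alpha$. Set $c=2K$ and $c'=1/K$. For
Theorem \ref{thmA} let $N=k$ and $M=m$; for Theorem \ref{thmB} let $M=N$. We may
assume\footnote{In Theorem \ref{thmB} this follows from $k<m<N$. For $m\le2$,
Theorem \ref{thmA} holds with a small enough implied constant, because there are
only three possible matrix sizes and $\smin(D^{-r}E)>0$ almost surely.}
that $M\ge3$, so that $\log M\ge1$ and $\log(eN/k)\le2\log M$ in both cases.

The hypothesis $\lambda\ge2K(\log M)^{1/(1-\alpha)}$ gives $m\ge2Kk\log M$ and
$m\lambda^{-\alpha}=k\lambda^{1-\alpha}\ge k\log M$. Thus
\[
\ell:=\min\big\{m,\ \lceil2Km\lambda^{-\alpha}\rceil\big\}
\]
satisfies \eqref{range}. Since $1\le m\lambda^{-\alpha}\le m$, we also have
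$m\lambda^{-\alpha}\le\ell\le3Km\lambda^{-\alpha}$, and so
\begin{equation}\label{translate}
e^{-\ell/K}\le\exp(-c'm\lambda^{-\alpha}),\qquad
\frac m\ell\ge\frac{\lambda^\alpha}{3K}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{singular} with $N=k$ and this $\ell$, and use
\eqref{translate}. The error bound then follows from \eqref{sobolev}.
\end{proof}

\section{Recovery from $\sd$-quantized compressed sensing measurements}\label{cs}

Let $q$ be the $\sd$ quantization of $y=\Phi x$. The decoder of \cite{GPSY}
proceeds as follows.
\begin{enumerate}
\item {\bf Coarse recovery.} Find a minimizer $x'$ of $\|z\|_1$ subject to
$\|\Phi z-q\|_2\le2^{r-1}\delta\sqrt m$. Let $T$ index $k$ entries of $x'$ of
largest magnitude, with ties broken arbitrarily.
\item {\bf Fine recovery.} Let $F$ be the Sobolev dual of the column submatrix
$\Phi_T$. Define $\hat x_\sd$ to be $Fq$ on $T$ and zero elsewhere.
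\end{enumerate}

\begin{thm}\label{recovery}
Let $\Phi$ and $\ell$ be as in Theorem \ref{singular}. With probability at least
$1-e^{-\ell/K}$, every $x\in\Sigma_k^N$ with
$\min_{j\in\supp x}|x_j|\ge2^rC_1\delta$ satisfies
\[
\|x-\hat x_\sd\|_2\le(12r)^r\Big(\frac\ell m\Big)^{r-1/2}\delta.
\]
\end{thm}

\begin{proof}
By Proposition \ref{rip} and Theorem \ref{singular}, outside an event of
probability at most $\frac12e^{-m/K}+\frac12e^{-\ell/K}\le e^{-\ell/K}$, the matrix
$\Phi$ has the RIP and all its $m\times k$ submatrices satisfy \eqref{main}. Fix
such a $\Phi$.

By \eqref{state} and Proposition \ref{robust}, we have
$\|x-x'\|_2\le\eta:=2^{r-1}C_1\delta$. If $i\in\supp x$ and $j\notin\supp x$, then
\[
|x'_i|-|x'_j|\ge|x_i|-\big(|x_i-x'_i|+|x_j-x'_j|\big)\ge2\eta-\sqrt2\,\eta>0.
\]
Hence $T\supseteq\supp x$, so that $y=\Phi_Tx_T$. Now insert \eqref{main} into
\eqref{sobolev} with $E=\Phi_T$.
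\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $C=2^rC_1$, apply Theorem \ref{recovery} with $\ell$ as in
Section \ref{choice}, and use \eqref{translate}.
\end{proof}

\begin{rem}
As in \cite{FK}, one may also take the smallest $\ell$ allowed by \eqref{range}.
The error is then $\lesssim_r(k\log(eN/k)/m)^{r-1/2}\delta$ for sparse vectors and
$\lesssim_r\lambda^{-(r-1/2)}\delta$ for frames. The failure probabilities are at
most $(eN/k)^{-k}$ and $e^{-k}$, respectively.
\end{rem}

\section{Remarks on other distributions}\label{extensions}

\subsection{Sub-Gaussian measurements}

Suppose that the entries $\xi$ of $\Phi$ are independent, have mean zero and
variance one, and satisfy $\mathbb E e^{\theta\xi}\le e^{\beta\theta^2}$ for all
$\theta\in\R$. The rows of $V$ are disjointly supported unit vectors, so the
entries of $V\Phi$ have the same properties with the same $\beta$.
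Proposition \ref{rip} holds for such matrices with $K=K(\beta)$
\cite[Theorem 9.2]{FR}. The proofs of Theorems \ref{singular} and \ref{recovery}
therefore apply unchanged. This gives the sub-Gaussian version of
Theorem \ref{thmB}, first proved in \cite{KSY}.

\subsection{Heavy-tailed frames}

For a single frame we used only a lower bound on $\smin(VE)$, and such bounds
require very little of the distribution.

\begin{prop}
Let the rows of the $m\times k$ matrix $E$ be independent copies of a centered
random vector $X$. Assume that for some $\mu\ge3$ and all unit vectors $v$,
\begin{equation}\label{moments}
\mathbb E\langle X,v\rangle^2=1,\qquad\mathbb E\langle X,v\rangle^4\le\mu.
\end{equation}
There is an absolute constant $K'$ such that, for each integer $\ell$ with
$K'\mu k\le\ell\le m$, the bound \eqref{main} holds with probability at least
$1-2e^{-\ell/(K'\mu)}$.
\end{prop}

\begin{proof}
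Oliveira \cite[Theorem 3.1]{Oliveira} proved that an $\ell\times k$ matrix $G$ with
i.i.d.\ rows satisfying \eqref{moments} obeys
\[
\smin(G)^2\ge\ell\,\Big(1-c_0\sqrt{\mu(k+2\tau)/\ell}\,\Big)
\]
with probability at least $1-2e^{-\tau}$, for any $\tau>0$ and an absolute constant
$c_0$. The rows of the matrix $V$ built in Lemma \ref{blocks} are disjoint
translates of one unit vector $a$, so the rows of $VE$ are i.i.d. Their marginals
in unit directions have variance one and fourth moment at most
$\mu\sum_ia_i^4+3\sum_{i\ne j}a_i^2a_j^2\le\mu$. Taking $G=VE$, $K'=16c_0^2$ and
$\tau=\ell/(K'\mu)$ gives $\smin(VE)\ge\frac12\sqrt\ell$. We conclude as in the
proof of Theorem \ref{singular}.
\end{proof}

\appendix
\section{Restricted isometry of Gaussian matrices}\label{appendix}

The following is the textbook argument; see \cite{BDDW,FR}.

\begin{proof}[Proof of Proposition \ref{rip}]
Call the matrix $G$ and put $Q(z)=\|Gz\|_2^2/\ell-\|z\|_2^2$. If $g\sim\G(0,1)$ and
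$|\theta|\le1/4$, then
$\mathbb E e^{\theta(g^2-1)}=e^{-\theta}(1-2\theta)^{-1/2}\le e^{2\theta^2}$. For a
fixed unit vector $z$, the entries of $Gz$ are independent copies of $g$. Markov's
inequality with $\theta=\pm1/24$ thus gives
\[
\mathbb P\big(|Q(z)|>1/6\big)\le2e^{-\ell/288}.
\]

There are at most $(eN/k)^{2k}$ coordinate subspaces of dimension $\min(2k,N)$. By
comparison of volumes, the unit sphere of each has a $\frac14$-net with at most
$9^{2k}$ points. On one such subspace write $Q(z)=\langle Az,z\rangle$ with $A$
symmetric, so that $Q(z)-Q(z')=\langle A(z-z'),z+z'\rangle$. If $|Q|\le1/6$ on the
net, then $\|A\|_\op\le\frac16+\frac12\|A\|_\op$, that is, $\|A\|_\op\le\frac13$.

With $K=9\cdot288$, and using $4\cdot81<e^6$, we find that the RIP fails with
probability at most
\[
2(9eN/k)^{2k}e^{-\ell/288}\le\tfrac12(eN/k)^{8k}e^{-9\ell/K}
\le\tfrac12e^{-\ell/K}.\qedhere
\]
\end{proof}

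\end{document}
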